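# The alternative Euler–Maclaurin formula as an averaged central difference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinelis's alternative to the Euler–Maclaurin formula approximates a sum by integrals only. We prove his theorem in full by averaging one central difference over its step. The coefficients come directly from the binomial theorem, and no moment identities or telescoping computations are needed. The same identity gives the sign of the remainder and the best constant in the remainder bound.

## 1. The theorem

Fix integers $m\ge1$ and $n\ge0$. Let $f\in C^{2m-1}(\mathbb R)$, with $f^{(2m-1)}$ locally absolutely continuous. Integrals are oriented: $\int_a^b f=F(b)-F(a)$, where $F'=f$. For integers $j,r\ge1$ put

$$
\gamma_j=(-1)^{j-1}\,\frac2j\binom{2m}{m+j}\Big/\binom{2m}{m},
\qquad
\tau_r=\gamma_r+\gamma_{r+2}+\gamma_{r+4}+\cdots .
$$

The last sum is finite because $\gamma_j=0$ for $j>m$.

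**Theorem 1** (Pinelis [6, Theorem 3.1]).

**(a)** *The following six expressions have a common value $A_m$:*

$$
\sum_{j=1}^m\gamma_j\sum_{i=0}^{j-1}\int_{i-j/2}^{n-1+j/2-i}f,
\qquad
\sum_{j=1}^m\gamma_j\sum_{i=0}^{j-1}\int_{-1+j/2-i}^{n-1+j/2-i}f,
\tag{1}
$$

$$
\sum_{|\alpha|<m}\tau_{1+|\alpha|}\int_{\alpha/2-1/2}^{n-1/2-\alpha/2}f,
\qquad
\sum_{|\alpha|<m}\tau_{1+|\alpha|}\int_{-\alpha/2-1/2}^{n-1/2-\alpha/2}f,
\tag{2}
$$

*and, with either the upper or the lower signs,*

$$
\tau_1\int_{-1/2}^{n-1/2}f+\sum_{\alpha=1}^{m-1}\tau_{1+\alpha}
\left(\int_{\pm\alpha/2-1/2}^{n-1/2-\alpha/2}f+\int_{\mp\alpha/2-1/2}^{n-1/2+\alpha/2}f\right).
\tag{3}
$$

*In each of them, the coefficients of the integrals add up to $1$.*

**(b)** *One has $\sum_{k=0}^{n-1}f(k)=A_m-R_m$, where*

$$
R_m=\frac1{(2m-1)!\,2^{2m+1}}\int_0^1(1-s)^{2m-1}\int_{-1}^1v^{2m}
\sum_{j=1}^m\gamma_j\,j^{2m+1}\sum_{k=0}^{n-1}f^{(2m)}\Big(k+\frac{jsv}2\Big)\,dv\,ds .
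\tag{4}
$$

**(c)** *If $\big|\sum_{k=0}^{n-1}f^{(2m)}(k+w)\big|\le M$ for all $|w|\le m/2$, then*

$$
|R_m|\le K_mM,\qquad K_m=\frac1{(2m+1)!\,2^{2m}}\sum_{j=1}^m|\gamma_j|\,j^{2m+1}.
$$

## 2. Previous work and what is new

The simplest complete proof I know of is the original one [6, §9]. Pinelis's extension to multiple sums [7] follows the same plan. The original proof expands $f$ at each $k$ and integrates the expansions term by term. It cancels the resulting terms by proving the moment identities

$$
\sum_{j=1}^m\gamma_j\,j=1,\qquad \sum_{j=1}^m\gamma_j\,j^{q}=0\quad(q=3,5,\dots,2m-1).
\tag{5}
$$

It then telescopes sums of overlapping integrals and regroups them.

Related summation formulas replace the derivatives in the Euler–Maclaurin formula by finite differences; see Cohen [2, §8.2] and Fornberg [3]. A general account of numerical summation is given in [1]. My comparison of proofs does not extend to the full texts of [1] and [3].

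Two classical ideas deserve credit.

- Averaging a high-order difference over its step is the Steklov-mean device of approximation theory. Identity (6) below is the uniform-weight case of the identity $W_h=I-U_h$ of Foucart, Kryakin and Shadrin [4, §3]. We include its two-line proof.
- The numbers $\gamma_j/2$ are the weights of the $(2m+1)$-point central formula for a first derivative; see, for example, [5]. The constant $C_m$ in Theorem 2 is the classical error constant of that formula at step $1/2$. Neither fact is used below.

The contribution of this note is the observation that **the whole error in Pinelis's formula is one averaged central difference of the function $S(x)=\sum_{k=0}^{n-1}f(k+x)$**. This gives the short proof in §3. It also gives Theorem 2, which replaces $K_m$ by the optimal, exponentially smaller constant.

The proof of Theorem 1 uses only the binomial theorem, Taylor's formula with integral remainder, and Fubini's theorem.

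## 3. Proof of Theorem 1

**The identity.** Let $\delta_hg(x)=g(x+h/2)-g(x-h/2)$. By the binomial theorem,

$$
\delta_h^{2m}g(0)=\sum_{j=-m}^m(-1)^{m-j}\binom{2m}{m+j}g(jh).
$$

For continuous $g$, integrate this over $|h|\le\frac12$. Since $\int_{-1/2}^{1/2}g(\pm jh)\,dh=\frac1j\int_{-j/2}^{j/2}g$ for $j\ge1$, we get

$$
E(g):=\sum_{j=1}^m\gamma_j\int_{-j/2}^{j/2}g\;-\;g(0)
\;=\;\frac{(-1)^{m-1}}{\binom{2m}m}\int_{-1/2}^{1/2}\delta_h^{2m}g(0)\,dh .
\tag{6}
$$

Each $\delta_h$ lowers the degree of a polynomial, so $E$ vanishes on polynomials of degree less than $2m$.

**Parts (b) and (c).** Take $A_m$ to be the second expression in (1), and put $S(x)=\sum_{k=0}^{n-1}f(k+x)$. Then $\int_a^{a+1}S=\int_a^{a+n}f$. Cutting each $[-j/2,j/2]$ into $j$ unit intervals therefore gives

$$
E(S)=A_m-\sum_{k=0}^{n-1}f(k).
\tag{7}
$$

By Taylor's formula, $S$ differs by a polynomial of degree less than $2m$ from the function

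$$
\rho(x)=\frac{x^{2m}}{(2m-1)!}\int_0^1(1-s)^{2m-1}S^{(2m)}(sx)\,ds,\qquad \rho(0)=0 .
$$

Hence

$$
E(S)=E(\rho)=\sum_{j=1}^m\gamma_j\,\frac j2\int_{-1}^1\rho(jv/2)\,dv=R_m .
$$

The last step exchanges the two integrations, which is allowed because $|v|\int_0^1|S^{(2m)}(jsv/2)|\,ds\le\frac2j\int_{-j/2}^{j/2}|S^{(2m)}|<\infty$. This proves (b).

Part (c) follows from (4), since $\int_0^1(1-s)^{2m-1}ds=\frac1{2m}$ and $\int_{-1}^1v^{2m}dv=\frac2{2m+1}$.

**Part (a).** An integer $\alpha$ has the form $2i+1-j$ with $0\le i<j$ exactly when $j\in\{1+|\alpha|,\,3+|\alpha|,\dots\}$. So for every function $u$ on $\mathbb Z$,

$$
\sum_{j=1}^m\gamma_j\sum_{i=0}^{j-1}u(2i+1-j)
=\sum_{|\alpha|<m}\tau_{1+|\alpha|}\,u(\alpha)
=\tau_1u(0)+\sum_{\alpha=1}^{m-1}\tau_{1+\alpha}\big(u(\alpha)+u(-\alpha)\big).
\tag{8}
$$

The two choices

$$
u_\pm(\alpha)=F\Big(n-\frac12-\frac\alpha2\Big)-F\Big(\pm\frac\alpha2-\frac12\Big)
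$$

turn the three members of (8) into the six expressions (1)–(3). They give the same value because $u_+-u_-$ is odd. The choice $u=1$ shows that every coefficient sum equals $\sum_j j\gamma_j=1+E(1)=1$. ∎

## 4. What has been simplified

| Task | Original proof [6, §9] | Proof above |
|---|---|---|
| Taylor's formula | Applied at each $k$ and integrated term by term, giving three indexed families of quantities | Applied once, to $S$; the Taylor polynomial is never written down |
| Cancellation | Odd powers cancel by symmetry; even powers require (5), proved by symmetrizing and reindexing binomial sums | Immediate from (6), for all polynomials of degree less than $2m$ at once |
| Summation over $k$ | A chain of index shifts on a translated antiderivative | Additivity of the integral |
| Six forms and coefficient sums | Regrouping, two reflections of index sets, and a separate test with an indicator function | One regrouping, (8) |

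Both proofs use Taylor's formula, the fact that differences lower degree, and the substitution $\alpha=2i+1-j$. The computations connecting these ingredients in the original proof are no longer needed. Identity (6) also produces the coefficients $\gamma_j$, so they need not be known in advance.

## 5. The sharp remainder bound

This section is not needed for Theorem 1. Equations (6) and (7) use only the continuity of $f$. Thus every continuous $f$ satisfies the exact formula

$$
A_m-\sum_{k=0}^{n-1}f(k)=\frac{(-1)^{m-1}}{\binom{2m}m}\int_{-1/2}^{1/2}\;\sum_{k=0}^{n-1}\delta_h^{2m}f(k)\,dh .
\tag{9}
$$

Taylor's formula served only to put this error in Pinelis's form (4), whose weights alternate in sign. Working directly with (9) gives a weight of one sign.

**Theorem 2.** *Let $f$ be as in §1, let $S$ be as in §3, and let $Q=[-\frac12,\frac12]^{2m}$. Then*

$$
R_m=\frac{(-1)^{m-1}}{\binom{2m}m}\int_{-1/2}^{1/2}h^{2m}\int_QS^{(2m)}\big(h(t_1+\dots+t_{2m})\big)\,dt\,dh .
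\tag{10}
$$

*In particular, $(-1)^{m-1}R_m\ge0$ if $S^{(2m)}\ge0$ on $[-m/2,m/2]$. Under the hypothesis of Theorem 1(c),*

$$
|R_m|\le C_mM,\qquad C_m=\frac1{(2m+1)\,4^m\binom{2m}m}\le16^{-m}.
$$

*The constant $C_m$ is best possible for every $m\ge1$ and $n\ge1$.*

*Proof.* For locally absolutely continuous $g$ and $h\ne0$,

$$
\delta_hg(x)=h\int_{-1/2}^{1/2}g'(x+ht)\,dt .
$$

Applying this $2m$ times gives

$$
\delta_h^{2m}S(0)=h^{2m}\int_QS^{(2m)}\big(h(t_1+\dots+t_{2m})\big)\,dt,
$$

so (9) becomes (10). The argument of $S^{(2m)}$ in (10) lies in $[-m/2,m/2]$, and $\int_{-1/2}^{1/2}h^{2m}dh=4^{-m}/(2m+1)$. This gives the sign statement and $|R_m|\le C_mM$.

Equality holds for $f(x)=x^{2m}$ and $M=n\,(2m)!$, since then $S^{(2m)}\equiv M$. Finally, $(2m+1)\binom{2m}m\ge\sum_{i=0}^{2m}\binom{2m}i=4^m$, so $C_m\le16^{-m}$. ∎

By optimality, $C_m\le K_m$ for every $m$. For example, $C_2=1/480$ while $K_2=1/288$. The gain is exponential in $m$: keeping only the term $j=m$ in $K_m$ and using Stirling's formula,

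$$
\frac{K_m}{C_m}\ \ge\ \frac{2m^{2m}}{(2m)!}\ \sim\ \frac{(e/2)^{2m}}{\sqrt{\pi m}}\qquad(m\to\infty).
$$
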